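\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\begin{document}

\centerline{\bf Nearly Linear Growth of the Number of Ground State}
\centerline{\bf Cross-overs for N Anyons in an N-body Potential}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

For large $N$, the ground state of $N$ anyons in the potential
$$V=-e^2\Big[\frac1N\sum_{i<j}(x_i-x_j)^2\Big]^{-1/2}$$
is shown to undergo at least $cN/(\log N)^{2/3}$ cross-overs between the bosonic and the fermionic ends. The same holds in the oscillator potential, where the best earlier lower bound was of order $\sqrt N$. The proof rests on a bound $CN(q^2+q^{-1}\log N)$ for the ground state angular momentum. This bound holds when the anyon parameter is bounded away from zero and lies within $q^{-2}$ of a reduced fraction $p/q$.

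\bigskip

Identical particles in a plane can obey statistics intermediate between those of bosons and fermions [1]. We label the statistics by $\alpha$, with $\alpha=0$ for bosons and $\alpha=1$ for fermions. For $N\ge3$ such anyons, a class of exact eigenstates is known in the oscillator potential [2]. Khare [3] found the corresponding class for the $N$-body potential
\begin{equation}\label{V}
V=-\frac{e^2}{\rho},\qquad \rho^2=\frac1N\sum_{i<j}(x_i-x_j)^2 .
\end{equation}
In neither case does the bosonic ground state continue to the fermionic one. For three anyons the ground state changes near $\alpha=0.71$ [3,4]. Khare showed that at least one such cross-over occurs for every $N\ge3$, and raised the question of their number.

Let the integer $\lambda$ be the angular momentum of the single-valued, symmetric wave function. The physical orbital angular momentum is then
\begin{equation}\label{J}
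J=\lambda-\tfrac12N(N-1)\alpha .
\end{equation}
We call $\alpha$ a cross-over if it has two ground states with different $\lambda$. Chitra and Sen [5] used the fact that the oscillator energy is at least $\omega(N+|J|)$. Since the ground state energy is $O(N^{3/2})$, this gives $|J|=O(N^{3/2})$, and hence a number of cross-overs of order at least $\sqrt N$. To our knowledge these are still the best proven bounds, and $\sqrt N$ is the growth quoted in the reviews [6]. Recently the density of crossings has been computed in a semiclassical limit with $\alpha N$ fixed [7], and the crossings have been studied numerically for ten anyons [8].

In this letter we raise the exponent from $1/2$ to $1$, up to a fractional power of a logarithm. The results hold for (\ref{V}), for the oscillator, and for any other potential $V(\rho)$ that has a ground state. Fix $0<\alpha_0\le1/2$. Throughout, $c$ and $C$ denote positive constants that depend only on $\alpha_0$ and may change from line to line. We show first that if $N\ge3$, $\alpha_0\le\alpha\le1$, and $p/q$ is a reduced fraction with $|\alpha-p/q|\le q^{-2}$, then every ground state of definite $\lambda$ satisfies
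\begin{equation}\label{main}
|J|\le CN\Big(q^2+\frac{\log N}{q}\Big).
\end{equation}
We then deduce that for all sufficiently large $N$
\begin{equation}\label{count}
\#\{\mbox{cross-overs in }\tfrac12\le\alpha\le1\}\ \ge\ \frac{cN}{(\log N)^{2/3}} ,
\end{equation}
and that at least this many different values of $\lambda$ occur in the ground state.

The idea is related to Bloch's argument against persistent currents [9]. If $J$ were too large, the energy could be lowered by inserting a vortex. As in a rotating superfluid [10], a vortex with uniformly distributed position acts on average like a rigid rotation. An ordinary vortex gives only the case $q=1$ of (\ref{main}). Anyons, however, carry flux, so that adding $n$ of them together with $m$ ordinary vortices produces a vortex of strength $m-n\alpha$, which can be small. Such fractional vortices are familiar from anyon superconductivity [11]. We construct them for the exact ground state, with no mean field approximation. For this we adapt the gauge removal between separate regions from Lundholm and Seiringer [12], and the boundary deformation of Ataei, Fournais and Solovej [13].

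Let us first reduce the problem to the oscillator. Let $\theta(x)$ be the polar angle of $x\in\mathbb R^2$, so that $\nabla\theta(x)=x^\perp/|x|^2$. The kinetic energy is proportional to $\sum_jD_j^2$, where
$$D_j=-i\nabla_j-\alpha\sum_{l\ne j}\nabla\theta(x_j-x_l)$$
acts on symmetric functions. The operator $\sum_jx_j^\perp\cdot D_j$ has the eigenvalues (\ref{J}). As in [3], after the center of mass is separated, the anyons enter the radial equation only through a term $\beta(\beta+2N-4)/\rho^2$. Here $\beta\ge0$ comes from an angular eigenvalue problem that does not involve $V(\rho)$. For instance, the levels in (\ref{V}) are $-\frac12\mu e^4(n_r+\beta+N-\frac32)^{-2}$, where $\mu$ is the mass and $n_r=0,1,\dots$.

The lowest radial energy increases strictly with $\beta$. The ground states in any $V(\rho)$ therefore correspond exactly to the angular eigenfunctions with the smallest $\beta$, and their values of $\lambda$ do not depend on the potential. It is thus enough to consider
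$$H=\sum_j\big(D_j^2+|x_j|^2\big),$$
whose ground states have the center of mass in its own ground state. We write $E_M$ for the ground state energy of $M$ anyons, with $E_0=0$.

We shall use the following known facts.

(a) We work with the standard (Friedrichs) realization. Smooth compactly supported functions vanishing near collisions are dense in its form domain. The kinetic form domain consists of all square integrable $\Psi$ whose $D_j\Psi$, taken away from collisions, are square integrable. Moreover $|\nabla_j|\Psi||\le|D_j\Psi|$ [14, Theorem 5 and Lemma 4].

(b) The lowest kinetic energy of $k$ anyons in a square of side $s$ is at most $Ck^2/s^2$ with Dirichlet conditions. It is at least $c\alpha k(k-1)/s^2$ with Neumann conditions. The lower bound is unaffected by anyons outside the square, whose flux can be gauged away [12, Theorem 2.1 and Secs. 3, 4].

Taking $s=M^{1/4}$ in (b) gives $E_M\le CM^{3/2}$, and hence $|J|\le E_N/2\le CN^{3/2}$. So (\ref{main}) is immediate if $N$ is bounded or if $q>N^{1/4}$. From now on $N$ is large and $q\le N^{1/4}$.

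Let us now derive the variational inequality on which everything rests. Let $\Psi$ be a normalized state of $M$ anyons with finite energy ${\cal E}$. Let $\langle\cdot\rangle$ be the average with weight $|\Psi|^2$, and put
$$t_j=\frac{|D_j\Psi|^2}{|\Psi|^2},\qquad u_j=\frac{{\rm Re}\,(\bar\Psi D_j\Psi)}{|\Psi|^2},$$
so that $|u_j|^2\le t_j$. Choose a point $a$ and lengths $0<h\le r$, and write $s_j=|x_j-a|$. Particle $j$ is ``in'' if $s_j<r$, ``out'' if $s_j>r$, and in the ``layer'' if $r<s_j<r+h$. Let $k$ be the number of particles that are in.

For each value of $k$, choose integers $n\ge-k$ and $m$ such that $f=m-n\alpha$ obeys $|f|\le5$. Choose also a constant vector $\xi$ with $|\xi|\le1/r$, and set $v_j=f\nabla\theta(x_j-a)+\xi$. We claim that
\begin{align}
\langle E_{M+n}\rangle\le{\cal E}&+\av{C\frac{(k+n)^2}{r^2}+(k+n)(|a|+r)^2-\sum_{\rm in}|x_j|^2}\nonumber\\
&+\av{\sum_{\rm out}\big(2v_j\cdot u_j+|v_j|^2\big)}\nonumber\\
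&+C\av{\sum_{\rm layer}\big(t_j+h^{-4/3}(s_j-r)^{-2/3}+h|x_j|+h^2\big)} .\label{basic}
\end{align}
Every term is a quadratic form that is continuous in the energy norm. For the singular weight, which lies in $L^{5/4}(\mathbb R^2)$, this follows from (a) and the Sobolev inequality. We may therefore assume that $\Psi$ is smooth, compactly supported and zero near collisions. We build trial states in three steps.

(i) {\it Emptying the disc.} Freeze the $k$ inner particles at $Y=(y_l)$, and let $X=(x_j)$ denote the outer ones. Put
$$\Gamma(X,Y)=\sum_{j,l}\big[\theta(x_j-y_l)-\theta(x_j-a)\big].$$
Each bracket is the angle between two vectors with positive scalar product, so it has a smooth single-valued branch in $(-\pi/2,\pi/2)$. Define
$$G(X)=\Psi(X,Y)\,e^{-i\alpha\Gamma(X,Y)}\prod_je^{im\theta(x_j-a)+i\xi\cdot x_j},$$
and let ${\cal D}_j=D_j'-(k+n)\alpha\nabla\theta(x_j-a)$, where $D_j'$ contains only the fluxes of the outer particles. Differentiation gives
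\begin{equation}\label{G}
|{\cal D}_jG|^2=|(D_j+v_j)\Psi|^2=\big(t_j+2v_j\cdot u_j+|v_j|^2\big)|\Psi|^2 .
\end{equation}

(ii) {\it Making the function vanish on the circle.} Let $\phi$ be the map of the exterior of the disc onto itself that keeps the direction from $a$ and sends the distance $s$ to $\varphi(s)$. We take $\varphi(s)=s$ for $s\ge r+h$, and
$$\varphi(r+h\tau)=r+h(3\tau^3-2\tau^4),\qquad 0\le\tau\le1 .$$
In the layer, the Jacobian matrix $\phi'$ has the eigenvalues $\varphi'=\tau^2(9-8\tau)$ and $\varphi/s$, both at most 2. Let $\Delta$ be its determinant. Then $\Delta^{1/2}$ is Lipschitz and vanishes at $s=r$. In the layer
\begin{equation}\label{jac}
|\nabla\log\Delta|^2\le\frac{C}{h^2\tau^2}\le Ch^{-4/3}(\varphi-r)^{-2/3}.
\end{equation}
Since $\varphi$ is strictly increasing, $(\phi(x)-\phi(x'))\cdot(x-x')>0$ for $x\ne x'$. Hence, as in [13], the phase
$$\Theta(X)=\sum_{j<l}\big[\theta(x_j-x_l)-\theta(\phi(x_j)-\phi(x_l))\big]$$
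is single-valued and symmetric. The function
$$\tilde G(X)=w(X)\,G(\phi X),\qquad w=e^{i\alpha\Theta}\prod_j\Delta(x_j)^{1/2},$$
has the same norm as $G$. It is Lipschitz, and it vanishes when any $x_j$ is on the circle. Since $\phi$ preserves $\theta(x-a)$, the chain rule gives
$$ {\cal D}_j\tilde G=w\Big[\phi'(x_j)^T({\cal D}_jG)(\phi X)-\frac i2\nabla\log\Delta(x_j)\,G(\phi X)\Big].$$
Now change variables from $X$ to $\phi X$. A particle beyond the layer keeps the kinetic energy (\ref{G}) and its potential energy. A particle in the layer has moved by at most $h$, and has $|v_j|\le6/h$. By (\ref{jac}), its extra energy is bounded by its contribution to the last line of (\ref{basic}).

(iii) {\it Refilling the disc.} By (b) there is a normalized state $\Phi(Z)$ of $k+n$ anyons, compactly supported in the disc, with energy at most $C(k+n)^2/r^2+(k+n)(|a|+r)^2$. Consider
$$\tilde G(X)\,\Phi(Z)\,e^{i\alpha\Gamma(X,Z)} .$$
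On this function the full covariant derivative of an outer particle acts as ${\cal D}_j$ on $\tilde G$. That of an inner particle acts on $\Phi$ and contains only the inner fluxes. The energies of the two factors therefore add. Extend the function by zero and symmetrize it. The different terms have disjoint supports, so the ratio of energy to squared norm is unchanged, and it is at least $E_{M+n}$. Multiply this inequality by $\|G\|^2$, integrate over $Y$, and sum over $k$ with weight $\binom Mk$. After bounding the kinetic energy of the frozen particles below by zero, we obtain (\ref{basic}).

We shall mostly use (\ref{basic}) for a ground state of $M\le2N$ anyons, with $h=r$ and $N^{-1/4}\le r\le N^{1/4}$. The local terms are then collected in
$$W(a)=\av{\sum_{s_j<2r}\big(t_j+r^{-2}+r|x_j|+r^2\big)+\sum_{r<s_j<2r}r^{-4/3}(s_j-r)^{-2/3}} .$$
Integrating over $a$ and using $E_M\le CN^{3/2}$, we get
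\begin{equation}\label{W}
\int W\,d^2a\le C\big(r^2N^{3/2}+N+r^3N^{5/4}+r^4N\big)\le Cr^2N^{3/2}.
\end{equation}
The Neumann bound in (b), applied to the square circumscribed about the disc, gives
\begin{equation}\label{k2}
\langle k^2\rangle\le Cr^2W(a).
\end{equation}
This is the only place where $\alpha\ge\alpha_0$ is needed. An inner particle also has $(|a|+r)^2-|x_j|^2\le4r|x_j|+4r^2$. With $n_+=\max(n,0)$, eq. (\ref{basic}) therefore yields
\begin{equation}\label{local}
\langle E_{M+n}\rangle-E_M\le CW+\av{\frac{Cn_+^2}{r^2}+n_+(|a|+r)^2+\sum_{\rm out}\big(2v_j\cdot u_j+|v_j|^2\big)} .
\end{equation}
In particular, if $n\ge0$ and $m$ do not depend on $k$, and $\xi=0$, then
\begin{equation}\label{ins}
E_{M+n}-E_M\le CW(a)+\frac{Cn^2}{r^2}+n(|a|+r)^2+2f\chi(a)+f^2U(a),
\end{equation}
where
$$\chi(a)=\av{\sum_{\rm out}\nabla\theta(x_j-a)\cdot u_j},\qquad U(a)=\av{\sum_{\rm out}s_j^{-2}} .$$

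We need two elementary properties of these functions. First, for any $x$ and any $b\ge r$,
\begin{equation}\label{log}
\int_{|a|<b,\ |x-a|>r}\frac{d^2a}{|x-a|^2}\le2\pi\log\frac br+\pi .
\end{equation}
Hence the integral of $U$ over a disc of radius $O(N^{1/4})$ is at most $CN\log N$. Second, by Newton's theorem the integral of $\nabla\theta(x-a)$ over the same region equals $\pi x^\perp$ once $b>|x|+r$. For every $b$ its modulus is at most $\pi|x|+2\pi r$. By dominated convergence,
\begin{equation}\label{newton}
\lim_{b\to\infty}\int_{|a|<b}\chi(a)\,d^2a=\pi\av{\sum_jx_j^\perp\cdot u_j}=\pi J .
\end{equation}
Thus (\ref{ins}) will bound $J$ once we control the outer region and the difference $E_{N+n}-E_N$.

How many anyons can lie far from the center of the trap? We begin with a crude bound on the cost of adding $n$ particles, $1\le n<N$. In (\ref{ins}) take $M=N-n$, $r^2=n/\sqrt N$ and $|f|\le1$, and average over $|a|<N^{1/4}$. Since $|\chi|\le(E_MU)^{1/2}$, the average of $|\chi|$ is at most $CN\sqrt{\log N}$. Using (\ref{W}) we find, for some constant $C_1$,
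\begin{equation}\label{crude}
E_N\le E_{N-n}+C_1n\sqrt N+CN^{9/8}.
\end{equation}
This also holds trivially for $n=0$ and $n=N$.

Next apply (\ref{basic}) to a ground state of $N$ anyons with $r=N^{1/4}$, $h=1$, $n=-k$, $|f|\le1$ and $\xi=0$. Then $|v_j|\le N^{-1/4}$, so the second line of (\ref{basic}) is at most $CN$. Together with (\ref{crude}) this gives
$$\av{\sum_{\rm in}\big(|x_j|^2-C_1\sqrt N\big)}\le CN^{9/8}+C\av{\sum_{\rm layer}\big(t_j+(s_j-r)^{-2/3}+|x_j|+1\big)} .$$
Put $R_1=(2+\sqrt{2C_1})N^{1/4}$ and $R_2=N^{1/4}\sqrt{\log N}$, and integrate over $R_1-r<|a|<R_2+r$. For these $a$, each term in the sum on the left is at least $C_1\sqrt N$. Each particle with $R_1<|x_j|<R_2$ is in the disc for a set of $a$ of area $\pi\sqrt N$. The integral of the right side is at most $CN^{13/8}\log N+CN^{1/4}N^{3/2}\le CN^{7/4}$. The mean number of particles between $R_1$ and $R_2$ is therefore at most $CN^{3/4}$. The mean number beyond $R_2$ is at most $E_N/R_2^2\le CN/\log N$.

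The same argument applies with $M$ in place of $N$. So there is a radius $R=C_2N^{1/4}$, with $C_2\ge2$, such that every ground state of $M$ anyons, $N/2\le M\le2N$, satisfies
\begin{equation}\label{tail}
\big\langle\#\{j:|x_j|>R\}\big\rangle\le\frac{CN}{\log N}.
\end{equation}
For the rest of the proof $M$ lies in this range, and we fix
\begin{equation}\label{r}
h=r,\qquad r^2=16\pi C_2^2\,\frac{q}{\sqrt N}.
\end{equation}
For large $N$ this $r$ lies between $N^{-1/4}$ and $N^{1/4}$, and (\ref{W}) becomes $\int W\,d^2a\le CqN$.

Let us now dispose of the region $|a|>2R$, where ordinary vortices are cheap. In (\ref{local}) take $n=0$, $f=\pm1$ and $\xi=-f\nabla\theta(-a)$, so that $|v_j|=|x_j|/(|a|s_j)$. The mean total momentum $\langle\sum_ju_j\rangle$ vanishes in a ground state. Hence
$$\Big|\av{\sum_{\rm out}\xi\cdot u_j}\Big|=\Big|\av{\sum_{\rm in}\xi\cdot u_j}\Big|\le W(a).$$
The two signs of $f$ then give
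$$2|\chi(a)|\le CW(a)+\av{\sum_{\rm out}\frac{|x_j|^2}{|a|^2s_j^2}} .$$
Integrate the $j$-th term of the sum over $|a|>2R$. If $|x_j|\le R$, the result is at most $\pi$. If $|x_j|>R$, treat the discs of radius $|x_j|/2$ about $0$ and about $x_j$ separately from the rest of the plane. The result is at most
$$C\big[1+\log(|x_j|/r)\big]\le C\big(\log N+|x_j|^2/R^2\big).$$
By (\ref{tail}) the sum of all these contributions has mean at most $CN$. In the same way, (\ref{log}) and (\ref{tail}) bound the integral of $U$ over $2R<|a|<3R$. Thus
\begin{equation}\label{outer}
\int_{|a|>2R}|\chi|\,d^2a\le CqN,\qquad \int_{2R<|a|<3R}U\,d^2a\le CN .
\end{equation}
Averaging (\ref{ins}) over this annulus, with $|f|\le1$, we obtain
\begin{equation}\label{add}
E_{M+n}\le E_M+Cq\sqrt N,\qquad 0\le n\le2q .
\end{equation}

We now turn to the fractional vortices. Let $\sigma=\pm1$. Since $p$ and $q$ are coprime, any $q$ consecutive integers include an $n$ for which $m=(np+3\sigma)/q$ is an integer. Then $f=3\sigma/q-n(\alpha-p/q)$, so that
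\begin{equation}\label{f}
\frac1q\le\sigma f\le\frac5q\qquad\mbox{provided } |n|\le2q .
\end{equation}
A vortex of strength about $1/q$, of either sign, can therefore be made by adding particles or by removing them.

We first use removal to show that $E_{N+n}$ cannot lie much below $E_N$. This needs proof, because the flux of an extra anyon might lower the energy of the others. Take a ground state of $M$ anyons with $N\le M<N+q$, and let $P(a)$ be the probability that $k\ge2q$. By (\ref{tail}),
$$\int_{|a|<2R}\langle k\rangle\,d^2a\ge\pi r^2\big\langle\#\{j:|x_j|\le R\}\big\rangle\ge r^2N .$$
Configurations with $k<2q$ contribute at most $8\pi qR^2$ to this integral, and by (\ref{r}) this equals $r^2N/2$. The Schwarz inequality, (\ref{k2}) and (\ref{W}) then give $(r^2N/2)^2\le Cr^4N^{3/2}\int_{|a|<2R}P\,d^2a$. Hence
\begin{equation}\label{P}
\int_{|a|<2R}P(a)\,d^2a\ge c\sqrt N .
\end{equation}

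For each $\sigma$ choose $n'$ with $-2q<n'\le-q$, and a corresponding $f'$, as in (\ref{f}). Use this choice in (\ref{local}) when $k\ge2q$, take $n=m=0$ when $k<2q$, and set $\xi=0$. This gives
$$P(a)\,(E_{M+n'}-E_M)\le CW(a)+2f'\chi_1(a)+f'^2U(a),$$
where $\chi_1$ is defined like $\chi$, but with the indicator of $k\ge2q$ inside the average. Neither $P$ nor $\chi_1$ depends on $\sigma$. We can therefore choose $\sigma$ so that $f'\int_{|a|<2R}\chi_1\,d^2a\le0$. Integrating over $|a|<2R$ and using (\ref{P}), we find
$$E_{M+n'}\le E_M+C\sqrt N\Big(q+\frac{\log N}{q^2}\Big).$$
Since $N-2q<M+n'<N$, eq. (\ref{add}) gives $E_N\le E_{M+n'}+Cq\sqrt N$. Consequently
\begin{equation}\label{mono}
E_N-E_{N+n}\le C\sqrt N\Big(q+\frac{\log N}{q^2}\Big),\qquad 0\le n<q .
\end{equation}

Finally, take a ground state of $N$ anyons with definite $\lambda$, and let $I=\int_{|a|<2R}\chi\,d^2a$. Choose $0\le n<q$ and $f$ as in (\ref{f}), with $fI\le0$. Integrating (\ref{ins}) over $|a|<2R$ and using (\ref{mono}), we get
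\begin{align*}
2|f|\,|I|&\le CqN+Cf^2N\log N+4\pi R^2(E_N-E_{N+n})\\
&\le CN\Big(q+\frac{\log N}{q^2}\Big).
\end{align*}
Now $|f|\ge1/q$, while (\ref{newton}) and (\ref{outer}) give $\pi|J|\le|I|+CqN$. This proves (\ref{main}).

It remains to count the cross-overs. Let $S_\lambda$ be the set of $\alpha\in[0,1]$ at which some ground state has angular momentum $\lambda$. These sets cover $[0,1]$, and only finitely many are non-empty because $|J|\le CN^{3/2}$.

Each $S_\lambda$ is closed, by the compactness argument used for a box in [13, Lemma 2.3]. Indeed, let $\Psi_i$ be normalized ground states with angular momentum $\lambda$ at $\alpha_i\to\alpha$. The dense set in (a) does not depend on $\alpha$, so $\limsup E_N(\alpha_i)\le E_N(\alpha)$. The $\Psi_i$ are bounded in $H^1$ on compact sets away from collisions. They have uniformly small weight at infinity because of the potential. They also have uniformly small weight near collisions, by the Sobolev inequality for $|\Psi_i|$. A subsequence therefore converges in $L^2$. The limit has angular momentum $\lambda$ and lies in the form domain by (a). By weak lower semicontinuity its energy is at most $E_N(\alpha)$, so it is a ground state.

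An interval without cross-overs is thus a finite disjoint union of relatively closed sets. Being connected, it lies in a single $S_\lambda$.

Put $Q=(\log N)^{1/3}$. By Dirichlet's theorem, every $\alpha$ has a reduced fraction $p/q$ with $q\le Q$ and $|\alpha-p/q|\le1/(qQ)\le q^{-2}$. For a given $q$, the $\alpha\in[0,1]$ that satisfy the first of these inequalities for some $p$ form a set of measure at most $2/Q$. So for any $\kappa\ge1$ we have $q>Q/\kappa$ outside a set of measure at most $2/\kappa$. For all remaining $\alpha\ge\alpha_0$, eq. (\ref{main}) gives
\begin{equation}\label{typ}
|J|\le C\kappa N(\log N)^{2/3}.
\end{equation}
Take $\alpha_0=1/2$ and $\kappa=8$. Then (\ref{typ}) holds on a subset of $[1/2,1]$ of measure at least $1/4$. By (\ref{J}), a single $S_\lambda$ meets this subset in a set of measure at most $C(\log N)^{2/3}/N$. Hence at least $cN/(\log N)^{2/3}$ different $\lambda$ occur. If there are only $n_c<\infty$ cross-overs in $[1/2,1]$, they divide it into at most $n_c+1$ intervals, each contained in one $S_\lambda$. Thus $n_c+1\ge cN/(\log N)^{2/3}$, which proves (\ref{count}).

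The bound (\ref{main}) has some further consequences. The choice $p=q=1$ gives $|J|\le CN\log N$ on all of $[\alpha_0,1]$. Every subinterval longer than $C(\log N)/N$ therefore contains a cross-over. For each fixed irrational $\alpha$ one can take $q$ arbitrarily large, so that $|J|=o(N\log N)$. If the partial quotients of $\alpha$ are bounded, as for the golden mean, then $|J|=O(N(\log N)^{2/3})$ for that fixed $\alpha$.

The power of $N$ in (\ref{main}) cannot be lowered. For $N=2s^2$ fermions the first $2s-1$ oscillator shells are full. The remaining $s$ particles may occupy the orbitals of angular momentum $1,3,\dots,2s-1$ in the next shell, which gives a ground state with $J=N/2$.

Several questions remain. We have not computed the constants, so (\ref{count}) says nothing new about small $N$. We do not know whether the logarithm can be removed. Its exponent $2/3$ arises from balancing the cost of inserting about $q$ particles against the long-range energy of a vortex of strength $1/q$. Finally, (\ref{count}) is only a lower bound. The true number of cross-overs may grow faster than linearly, and deciding this would require control of the size of the jump in $\lambda$ at each one.

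\bigskip
\noindent{\bf References}

[1] J.M. Leinaas and J. Myrheim, Nuovo Cimento {\bf 37B} (1977) 1; G.A. Goldin, R. Menikoff and D.H. Sharp, J. Math. Phys. {\bf 22} (1981) 1664; F. Wilczek, Phys. Rev. Lett. {\bf 49} (1982) 957.

[2] Y.S. Wu, Phys. Rev. Lett. {\bf 53} (1984) 111; A. Polychronakos, Phys. Lett. {\bf B264} (1991) 362.

[3] A. Khare, {\it A class of exact solutions for N-anyons in a N-body potential}, hep-th/9512186.

[4] M. Sporre, J.J.M. Verbaarschot and I. Zahed, Phys. Rev. Lett. {\bf 67} (1991) 1813; M.V.N. Murthy, J. Law, M. Brack and R.K. Bhaduri, Phys. Rev. Lett. {\bf 67} (1991) 1817; A. Khare and J. McCabe, Phys. Lett. {\bf B269} (1991) 330.

[5] R. Chitra and D. Sen, Phys. Rev. {\bf B46} (1992) 10923.

[6] D. Lundholm, {\it Many-anyon trial states}, arXiv:1608.05067; {\it Properties of 2D anyon gas}, arXiv:2303.09544.

[7] Z. Komargodski, X. Lou, I. Nagar, D. Orlando, S. Reffert and A. Sever, {\it Anyon crystallization by statistics}, arXiv:2609.25249.

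[8] A. Perez Fadon, P.M. Tam and L. Shackleton, {\it Anyonic neural network wavefunctions}, arXiv:2610.23815.

[9] D. Bohm, Phys. Rev. {\bf 75} (1949) 502; Y. Ohashi and T. Momoi, cond-mat/9606182.

[10] R.P. Feynman, Prog. Low Temp. Phys. {\bf 1} (1955) 17.

[11] Y.-H. Chen, F. Wilczek, E. Witten and B.I. Halperin, Int. J. Mod. Phys. {\bf B3} (1989) 1001.

[12] D. Lundholm and R. Seiringer, Lett. Math. Phys. {\bf 108} (2018) 2523, arXiv:1712.06218.

[13] A. Ataei, S. Fournais and J.P. Solovej, {\it Existence and continuity of the thermodynamic limit for anyons}, arXiv:2612.39050.

[14] D. Lundholm and J.P. Solovej, Ann. Henri Poincar\'e {\bf 15} (2014) 1061, arXiv:1301.3436.

\end{document}
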